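# Lattice Bosons with and without a Trap: the Central Peak as an Exact Test of the Mott Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the Bose-Hubbard model is studied in any dimension and at any repulsion. For a homogeneous lattice it is proved that the central peak of the momentum distribution stays finite in the thermodynamic limit if and only if the filling is an integer and the charge gap stays open. In a wide trap the same test applies to atoms released from a small window, whereas the peak per particle of the whole cloud diverges at every repulsion. The proof rests on a second-moment inequality for worldlines and uses no expansion in the hopping.

## I. Introduction

Since the experiment of Greiner *et al.* [1], time-of-flight images have been the main evidence for the Mott transition of the Bose-Hubbard model [2,3]. The Mott phase is defined by an energy, the charge gap. An image records an equal-time quantity, the momentum distribution $n(k)$. It is not obvious that the second decides the first.

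Kashurnikov *et al.* [4] proposed satellite peaks of $n(k)$ as the signal of a Mott core. Pollet, Rombouts, Heyde and Dukelsky [5] tested this on up to $32^3$ sites, by combining the Gutzwiller ansatz with a numerical renormalization group. They found the satellites unreliable, saw no true order parameter in $n(k)$, and suggested that only the central peak might reveal Mott behavior. Later simulations [6,7] and measurements [8] examined that peak in detail, but the link to the gap remained empirical.

Rigorous results cover limiting regimes or a single implication. The Mott phase is under control at small hopping [9], and the transition has been established for the Gutzwiller functional [10]. Off-diagonal long-range order forces the charge gap to vanish [11]. A gap implies clustering [12]. The converse holds for harmonic lattices [13] but fails in general [14].

The closest earlier work is by Heeney, Lis, Ryan and Ueltschi [15]. For the spin-½ XY model at positive temperature, they show that a summable two-point function decays exponentially. There the imaginary-time direction has finite length. At zero temperature it is infinite, and an equal-time hypothesis gives no direct control over it. Indeed, a Bose glass is expected to have short-range coherence and no gap [2].

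We prove that this cannot happen in the clean model. **The peak $n(0)$ is finite in the thermodynamic limit exactly when the system is a gapped Mott insulator.** This holds in every dimension and for every $U/t$, also at transition points. It turns the suggestion of Ref. [5] into a theorem, and shows that in a trap the test must be applied locally.

Several tools are borrowed. Path switching for dimers is standard [16]. Writing a quantum model as a limit of dimer models, and the matching argument of Lemma 2, are found in Ref. [15]. The iteration of that lemma follows Simon and Lieb [17]. Lemma 1 is modeled on a bound for Ising random currents [18], whose proof uses a monotonicity that is not available here. The new ingredients are the proof of Lemma 1, the spreading estimate of Lemma 3, and their use to pass from equal times to a gap.

Sec. II develops these inequalities. Sec. III compares a state with a finite peak to periodic lattices, and Sec. IV gives the results for the homogeneous and confined models.

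## II. A Worldline Switching Method

On the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $V=L^d$, $t=1$ and $U>0$, let

$$H=-\sum_{\langle x,y\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)+\frac U2\sum_x n_x(n_x-1)+\sum_x\epsilon_xn_x. \tag{1}$$

By the Perron-Frobenius theorem, the $N$-particle ground state $\Psi=\Psi_N$, of energy $E_N$, is unique and positive in the occupation basis. Define

$$\gamma(x,y)=\langle b_x^\dagger b_y\rangle,\qquad n_X(0)=\frac1{|X|}\sum_{x,y\in X}\gamma(x,y),\qquad \Delta_N=E_{N+1}+E_{N-1}-2E_N .$$

Thus $n_X(0)$ is the central peak of the atoms in a window $X$, and $n(0)=n_\Lambda(0)$.

For a chemical potential $\mu$, put $K=H-\mu\hat N-(E_N-\mu N)$. We call $\Psi$ a *ground state at $\mu$* if $K\ge0$ on Fock space. The particle and hole propagators are

$$P_\tau(x,y)=\langle b_xe^{-\tau K}b_y^\dagger\rangle,\qquad Q_\tau(x,y)=\langle b_x^\dagger e^{-\tau K}b_y\rangle .$$

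They are symmetric, positive semidefinite and entrywise nonnegative. Set $G_\tau=P_\tau$ for $\tau>0$ and $G_\tau=Q_{-\tau}$ for $\tau\le0$, so that $G_0=\gamma$. Replacing $\mu$ by $\mu+s$ multiplies $G_\tau$ by $e^{s\tau}$.

Below, $|x|$ is the maximum norm and $\Lambda_\ell=\{|x|\le\ell\}$. In this section $C$ depends only on $U$, $d$ and a bound on $|\mu|+\max|\epsilon_x|$.

We will use the equation of motion

$$b_xK=(K+Un_x+\epsilon_x-\mu)\,b_x-\sum_{y\sim x}b_y. \tag{2}$$

Let $K\ge0$, let $\phi$ have a definite particle number, and put $\omega=\max_y\|n_y\phi\|$. Apply Eq. (2) to $\phi$, pair it with $b_x\phi$, and use $\|b_y\phi\|^2\le\omega\|\phi\|$. This gives

$$\langle b_x\phi|K|b_x\phi\rangle+U\|n_x\phi\|^2\le C\omega\,(\|\phi\|+\|K\phi\|).$$

Choosing $x$ to attain $\omega$ bounds $\omega$. Hence, for all $x$,

$$\langle b_x\phi|K|b_x\phi\rangle+\|n_x\phi\|^2\le C(\|\phi\|+\|K\phi\|)^2. \tag{3}$$

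In particular, a ground state at $\mu$ has $G\le C$. Its propagators are uniformly Lipschitz in $\tau$, because $\langle b_xKb_x^\dagger\rangle+\langle b_x^\dagger Kb_x\rangle=2U\langle n_x\rangle+\epsilon_x-\mu$.

### A. Worldlines as perfect matchings

Let $M$ be a large integer and $\delta=1/(UM)$. Divide the time interval $[-\beta,\beta]$ into layers $\delta$ apart, and give each site $M$ *slots* in each layer. A worldline steps from a slot to a slot of the next layer. The weight is $\delta/M$ if it moves to a neighboring site, and $[1+\delta(\mu-\epsilon_x)]/M$ if it stays on $x$.

Take $N$ worldlines that never share a slot, and that start and end in prescribed slots above the same sites. Summing over the slots of a layer gives the factor

$$\prod_x\frac{M(M-1)\cdots(M-n_x+1)}{M^{n_x}}=1-\delta\frac U2\sum_xn_x(n_x-1)+O(\delta^2).$$

The transfer operator in each particle sector is therefore $1-\delta(H-\mu\hat N)+O(\delta^2)$.

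Now split each slot into an *entry* vertex $v$ and an *exit* vertex $u$, joined by a *vacancy edge* of weight 1. Steps join exit vertices to entry vertices of the next layer. In the first layer keep only the prescribed exits, and in the last only the prescribed entries. The worldline configurations are then the perfect matchings of a bipartite graph.

Let $Z(D)$ be the total weight of the perfect matchings after the vertices $D$ are deleted. Put $Z=Z(\emptyset)$ and $g(u,v)=Z(u,v)/Z$. Deleting $v$ starts a worldline and deleting $u$ ends one. The last step of the latter enters a prescribed slot and keeps its factor $1/M$. So for $u$ at $(x,\tau)$ and $v$ at $(y,\sigma)$, in different slots,

$$M\,g(u,v)\longrightarrow G_{\tau-\sigma}(x,y). \tag{4}$$

The limit is $M\to\infty$ and then $\beta\to\infty$, and it is uniform for bounded times. For two vertices of the same slot, $g$ is the probability of a vacancy, so $g\le1$.

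Let $D_1,D_2$ be disjoint. Call the exits in $D_1$ and the entries in $D_2$ *positive*, and the other vertices of $D_1\cup D_2$ *negative*. Two matchings, missing $D_1$ and $D_2$, superpose to closed loops and disjoint paths. By parity, each path joins a positive to a negative vertex. The endpoints fix which edges of a path belong to which matching. This gives the switching identity

$$Z(D_1)Z(D_2)=\sum_{\mathcal P}w(\mathcal P)\,Z(\mathcal P)^2. \tag{5}$$

Here $\mathcal P$ runs over all such families of paths, $w(\mathcal P)$ is the product of their edge weights, and $Z(\mathcal P)$ has all their vertices deleted.

Let brackets denote the part of this sum with a given pairing, divided by $Z^2$. Then

$$\begin{aligned}
g(u_0,v_0)\,g(u,v)&=[u_0v_0|uv]+[u_0u|v_0v],\\
g(u_0,v)\,g(u,v_0)&=[u_0v|uv_0]+[u_0u|v_0v],\\
Z(u_0,v_0,u,v)/Z&=[u_0v_0|uv]+[u_0v|uv_0].
\end{aligned}\tag{6}$$

In particular,

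$$Z(u_0,v_0,u,v)/Z\le g(u_0,v_0)g(u,v)+g(u_0,v)g(u,v_0). \tag{7}$$

### B. A second-moment inequality

The first lemma shows that a particle and a hole that both survive for a time $\tau$ create equal-time coherence.

**Lemma 1.** For any $\Psi_N$, $B\subset\Lambda$ and $\tau>0$, let $F(x,y)=\sum_{z\in B}Q_\tau(x,z)P_\tau(z,y)$. Then

$$F(x,y)^2\le\gamma(x,y)\Big[F(x,y)+12\sum_{z,z'\in B}Q_\tau(x,z)\gamma(z,z')P_\tau(z',y)\Big]. \tag{8}$$

*Proof.* The case $N=0$ is trivial. Write $g_{ij}=g(u_i,v_j)$ and assume $g_{00}>0$. Superpose a random matching that misses $u_0,v_0$ on an independent random perfect matching. The result contains a path $\Gamma$ from $u_0$ to $v_0$, with law $w(\Gamma)Z(\Gamma)^2/[Z(u_0,v_0)Z]$.

Let $e_i=(u_i,v_i)$, $i=1,2$, be edges of weights $w_i$, with all six vertices distinct. For $D_1=\{u_0,v_1\}$ and $D_2=\{u_1,v_0\}$, Eq. (5) produces two paths that $e_1$ joins into one. Thus

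$$\Pr(e_1\in\Gamma)=w_1\,g_{01}g_{10}/g_{00}. \tag{9}$$

For $ij=12$ or $21$, put $h_{ij}=g_{0j}g_{i0}/g_{00}$ and $Y_{ij}=Z(\Gamma,u_i,v_j)/Z(\Gamma)$, with $Y_{ij}=0$ if $\Gamma$ meets $u_i$ or $v_j$. Switching in the graph without $\Gamma$ gives $\mathbb EY_{ij}=[u_0v_0|u_iv_j]/g_{00}$. By Eq. (6),

$$g_{ij}-h_{ij}\le\mathbb EY_{ij}\le g_{ij}.$$

Switching in the graph without $u_i,v_j$, followed by Eq. (7), gives

$$\mathbb EY_{ij}^2\le g_{ij}\frac{Z(u_0,v_0,u_i,v_j)}{Z(u_0,v_0)}\le g_{ij}(g_{ij}+h_{ij}).$$

Hence $\mathbb E(Y_{ij}-g_{ij})^2\le3g_{ij}h_{ij}$. Put $A=g_{12}h_{21}$ and $A'=g_{21}h_{12}$. Expanding about $g_{12}$ and $g_{21}$, the Cauchy-Schwarz inequality yields

$$\mathbb EY_{12}Y_{21}\ge g_{12}g_{21}-A-A'-3\sqrt{AA'}.$$

Next take $D_1=\{u_0,v_0,u_2,v_1\}$ and $D_2=\{u_1,v_2\}$ in Eq. (5). There are two kinds of families.

- If $u_0$ is not joined to $v_0$, then $e_1$ and $e_2$ complete the family to a path $\Gamma$ that meets $e_1$ before $e_2$.
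- If $u_0$ is joined to $v_0$ by a path $\Gamma$, the other two paths sum to $Z(\Gamma,u_1,v_2)Z(\Gamma,u_2,v_1)$.

Dividing by $Z(u_0,v_0)Z$ and using Eq. (7), we obtain

$$\frac{\Pr(e_1\text{ before }e_2)}{w_1w_2}+\mathbb EY_{12}Y_{21}\le g_{12}g_{21}+A .$$

The first term is therefore at most $2A+A'+3\sqrt{AA'}$. Adding the opposite order,

$$\Pr(e_1,e_2\in\Gamma)\le6w_1w_2\,\frac{g_{01}g_{12}g_{20}+g_{02}g_{21}g_{10}}{g_{00}}. \tag{10}$$

Finally, place $u_0$ and $v_0$ in different slots at time 0, above $x$ and $y$. Let $\mathcal N$ count the vacancy edges of $\Gamma$ above $B$ at time $\tau$. By Eqs. (4) and (9), $\mathbb E\mathcal N\to F/\gamma$. By Eq. (10), $\mathbb E\mathcal N(\mathcal N-1)$ is asymptotically at most $12/\gamma$ times the double sum in Eq. (8). The inequality $(\mathbb E\mathcal N)^2\le\mathbb E\mathcal N^2$ finishes the proof. ∎

Take $B=\Lambda$ and $\tau\to\infty$. Both terms in the bracket of Eq. (8) behave as positive multiples of $e^{-\tau\Delta_N}$, so $\Delta_N<0$ is impossible. Thus $E_N$ is convex, and $\Psi_N$ is a ground state at every $\mu\in[E_N-E_{N-1},E_{N+1}-E_N]$.

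### C. A comparison inequality

**Lemma 2.** Let two systems with the same $U$ and propagators $G,G'$ both contain the cube $\Lambda_{\ell+1}$. Suppose their values of $\epsilon_x-\mu$ differ by at most $\eta$ on $\Lambda_\ell$. Let $T_-<0<T_+$ and $D=\Lambda_\ell\times(T_-,T_+)$. If $x\in\Lambda_\ell$, assume $\tau\ne T_\pm$. Then

$$\begin{aligned}
G_\tau(x,0)\le{}&\mathbf 1_{(x,\tau)\in D}\,G'_\tau(x,0)+\sum_{\sigma=T_\pm}\sum_{z\in\Lambda_\ell}G_{\tau-\sigma}(x,z)\,G'_\sigma(z,0)\\
&+\int_{T_-}^{T_+}d\sigma\sum_{(z,z')}G_{\tau-\sigma}(x,z')\,G'_\sigma(z,0)+C_D\,\eta .
\end{aligned}\tag{11}$$

The last sum is over ordered neighbor pairs with exactly one site in $\Lambda_\ell$. The constant $C_D$ depends only on $D$ and on bounds for the propagators between points of $D$ and $(x,\tau)$.

*Proof.* Let $S$ contain the vertices above $\Lambda_\ell$ strictly between the layers $T_\pm$, the entries at $T_+$ and the exits at $T_-$. Put $v_0$ at $(0,0)$ and $u_0$ at $(x,\tau)$, in different slots. Take a matching of the first graph that misses $u_0,v_0$, and a perfect matching of the second. Follow their alternating path from $v_0$.

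If the path reaches $u_0$ within $S$, exchange the two matchings along it. The first becomes perfect and the second misses $u_0,v_0$.

Otherwise the path first leaves $S$ through an edge $e=(u,v)$. Exchange the matchings up to $e$ and delete $e$. The first then misses $u_0,v$ and the second misses $u,v_0$.

For fixed $e$ these maps are injective, since the path can be retraced from $v_0$. For $\eta=0$ they preserve weights, apart from the factor $w_e$. Hence

$$g(u_0,v_0)\le\mathbf 1_{u_0\in S}\,g'(u_0,v_0)+\sum_{e\text{ leaving }S}w_e\,g(u_0,v)\,g'(u,v_0). \tag{12}$$

For $\eta>0$, an exchange multiplies the weight by at least $e^{-2\eta\delta k}\ge1-2\eta\delta k$, where $k$ counts the steps of both matchings inside $S$. Eq. (7) bounds the probability of each step, and gives $M\,g(u_0,v_0)\,\delta\,\mathbb Ek\le C_D$.

Now multiply by $M$ and use Eq. (4). The vacancy edges give the terms at $T_\pm$, and the sideways steps give the integral. Steps that share a slot with $u_0$ or $v_0$ contribute only $O(\delta)$. ∎

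### D. Spreading of an added particle

The last lemma shows that an added particle cannot stay in place for a long time unless there is long-range coherence.

**Lemma 3.** Let $\Psi$ be a ground state at $\mu$, let $\tau\ge1$, and let $B$ be a cube of side $a\le L$ in a random position, with any distribution. Draw $y,y'$ independently and uniformly from $B$, and denote the full average by a bar. Then

$$\overline{P_\tau(y,y)}^{\,3}\le C\Big[\,\overline{P_0(y,y')}+a^{1/2}\tau^{-1/(4da)}\Big]. \tag{13}$$

*Proof.* Put $\phi_y=e^{-\tau K}b_y^\dagger\Psi\ge0$. Then $\|\phi_y\|\le C$ and $\|K\phi_y\|\le C/\tau$. Draw a configuration $m$ with probability $\Psi(m)^2$, and define

$$\xi_{xy}=(b_x\phi_y)(m)/\Psi(m)\ge0 .$$

We have $\mathbb E\xi_{xy}=P_\tau(x,y)$ and, by Eq. (3), $\mathbb E\xi_{yy}^2\le C$.

Fix $y\ne y'$ at graph distance $j\le da$. Split $f=\phi_y-\phi_{y'}$ into its positive and negative parts $f_\pm$. Put $\chi=b_yf_+$ and $\chi'=b_{y'}f_-$. Since $b_x$ commutes with taking these parts,

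$$\chi/\Psi\ge\xi_{yy}-\xi_{yy'},\qquad \chi'/\Psi\ge\xi_{y'y'}-\xi_{y'y}.$$

With $\min(\chi,\chi')\le\sqrt{\chi\chi'}$ and Cauchy-Schwarz, this gives

$$\mathbb E\min(\xi_{yy},\xi_{y'y'})\le2P_\tau(y,y')+C\sqrt J,\qquad J=\langle\chi|(n_y+1)^{-1}|\chi'\rangle. \tag{14}$$

To bound $J$, note first that $f$ has little energy. For $s>0$,

$$4\langle f_+|e^{-sK}|f_-\rangle=\big\langle|f|\big|e^{-sK}\big||f|\big\rangle-\langle f|e^{-sK}|f\rangle\le s\langle f|K|f\rangle\le Cs/\tau. \tag{15}$$

For a lower bound, choose a shortest path $y'=x_0,\dots,x_j=y$. Put

$$K'=K+U\sum_in_{x_i}+\max_x|\epsilon_x-\mu|\ \ge0 .$$

By Eq. (2), the nonnegative vectors $\psi_i(s)=b_{x_i}e^{-sK}f_-$ satisfy $\partial_s\psi_i\ge-K'\psi_i+\psi_{i-1}$ entrywise, with $\psi_{-1}=0$. The entries of $e^{-sK'}$ are nonnegative, so integration gives $\psi_j(s)\ge(s^j/j!)\,e^{-sK'}\chi'$. The operator $b_y^\dagger(n_y+1)^{-1}b_y$ is a diagonal projector. Therefore

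$$\langle f_+|e^{-sK}|f_-\rangle\ge\frac{s^j}{j!}\,\langle\chi|(n_y+1)^{-1}e^{-sK'}|\chi'\rangle. \tag{16}$$

The off-diagonal entries of $K'$ are nonpositive, so passing to a negative part cannot raise its quadratic form. With Eq. (3),

$$\|(1-e^{-sK'})\chi'\|^2\le s\langle\chi'|K'|\chi'\rangle\le s\langle b_{y'}f|K'|b_{y'}f\rangle\le Csj .$$

Eqs. (15) and (16) now give $J\le C\,j!\,s^{1-j}/\tau+C\sqrt{sj}$. The choice $s=j\tau^{-1/j}$ yields $J\le Cj\,\tau^{-1/(2j)}$.

It remains to average Eq. (14). Its bound holds trivially for $y=y'$, with $J=0$. Let $\pi(\lambda)=\Pr(\xi_{yy}>\lambda)$, with $y$ random too, and let $\bar\xi=\overline{P_\tau(y,y)}$. Write the minimum as an integral over levels $\lambda$. By Jensen's inequality, the average of the left side of Eq. (14) is at least $\int_0^\infty\pi^2\,d\lambda$.

The second-moment bound on $\xi_{yy}$ gives $\int_0^{2C/\bar\xi}\pi\,d\lambda\ge\bar\xi/2$. Hence $\int\pi^2\,d\lambda\ge\bar\xi^3/(8C)$. On the right side, $P_\tau\le P_0$ as quadratic forms. ∎

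## III. Comparing a State with a Finite Peak to Periodic Lattices

Using the energies of the homogeneous model ($\epsilon_x=0$), define for each integer $n\ge1$

$$\mu_-(n)=\limsup_{L\to\infty}(E_{nV}-E_{nV-1}),\qquad\mu_+(n)=\liminf_{L\to\infty}(E_{nV+1}-E_{nV}).$$

The Mott lobe is the interval $I_n=(\mu_-(n),\mu_+(n))$, which may be empty. The vacuum interval is $I_0=(-\infty,-2d)$.

Consider a sequence of ground states at bounded chemical potentials $\mu_j$, in uniformly bounded potentials. Let $X_j$ be cubes of diverging side, or whole lattices, on which $\mu_j-\epsilon_x\to\mu$ uniformly. By the bounds after Eq. (3), there is a subsequence along which

$$\bar G_\tau(x)=\lim_j\frac1{|X_j|}\sum_{y\in X_j}G_\tau(y+x,y)$$

exists for all $x$ and $\tau$. We call it a *local limit*, and define $\bar P,\bar Q,\bar\gamma$ in the same way. Put $\rho=\bar\gamma(0)$ and $\nu=\sum_x\bar\gamma(x)$. Since $\gamma\ge0$,

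$$\nu\le\liminf_j n_{X_j}(0). \tag{17}$$

**Proposition.** If $\nu<\infty$, then $\rho$ is an integer, $I_\rho$ is not empty, and $\mu$ lies in its closure. Moreover $\bar\gamma$ decays exponentially, and it is the pointwise limit of $\gamma(x,0)$ for the homogeneous states $\Psi_{\rho V}$.

*Proof.* Put $p(\tau)=\sum_x\bar P_\tau(x)$ and $q(\tau)=\sum_x\bar Q_\tau(x)$. Testing the form inequalities $P_\tau\le P_0$ and $Q_\tau\le Q_0$ on large cubes gives $p\le\nu+1$ and $q\le\nu$. Positive semidefiniteness gives $\bar P_\tau(x)\le\bar P_\tau(0)$.

*Step 1: the particle spreads.* Lemma 3, with $B$ placed uniformly in $X_j$, gives

$$\bar P_\tau(0)^3\le C\big[(\nu+1)a^{-d}+a^{1/2}\tau^{-1/(4da)}\big].$$

Letting $\tau\to\infty$ and then $a\to\infty$ shows that $\bar P_\tau(0)\to0$. Consequently

$$\sup_{x,\sigma}\,(\bar Q_\sigma*\bar P_\tau)(x)\le\nu\bar P_\tau(0)\longrightarrow0\qquad(\tau\to\infty). \tag{18}$$

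*Step 2: the limit is homogeneous.* Apply Lemma 2 to the system as seen from two independent uniform sites $y,y'\in X_j$. Average, and let $j\to\infty$. Then $\eta\to0$, and by independence the boundary terms become products of two factors $\bar G$.

As $\ell\to\infty$, the side term vanishes by dominated convergence, because $\sum_z\bar G_\sigma(z)\le\nu+1$. As $T_\pm\to\pm\infty$, the other two terms vanish by Eq. (18). Thus the mean of $|G_\tau(y+x,y)-G_\tau(y'+x,y')|$ tends to zero.

It follows that $G_\tau(y+x,y)$ converges in mean to $\bar G_\tau(x)$. All these functions are bounded, so the nonlinear inequalities (8) and (11) pass to $\bar G$.

*Step 3: particle and hole cannot both survive.* Let $B$ increase to $\mathbb Z^d$ in Eq. (8). For $F=\bar Q_\tau*\bar P_\tau$ we get $F^2\le\bar\gamma\,(F+12\,\bar\gamma*F)$ pointwise. Since $\sum_xF=pq$, Cauchy-Schwarz gives

$$\Big(\sum_{|x|>R}F(x)\Big)^2\le(1+12\nu)\,p(\tau)q(\tau)\sum_{|x|>R}\bar\gamma(x). \tag{19}$$

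By Eq. (18), the part of $F$ in $|x|\le R$ disappears as $\tau\to\infty$. So

$$\limsup_{\tau\to\infty}p(\tau)q(\tau)\le(1+12\nu)\sum_{|x|>R}\bar\gamma(x)$$

for every $R$. Hence $p(\tau)q(\tau)\to0$.

*Step 4: decay in time.* Use Eq. (11) with $G'=G$, $T_+=\tau$ and final time $\tau+\sigma$. Let $\ell\to\infty$ and then $T_-\to-\infty$. As in Step 2, only the term at $T_+$ remains, so $\bar P_{\tau+\sigma}\le\bar P_\sigma*\bar P_\tau$. The same argument with time reversed applies to $\bar Q$.

Thus $p$ and $q$ are bounded and submultiplicative. By Fekete's lemma they have exponential decay rates $\kappa_+,\kappa_-\in[0,\infty]$, with $p(\tau)\ge e^{-\kappa_+\tau}$ and $q(\tau)\ge e^{-\kappa_-\tau}$. Step 3 forces $\kappa_++\kappa_->0$.

*Step 5: decay in space.* Fix $s\in(-\kappa_-,\kappa_+)$ and put $\tilde G_\tau=e^{s\tau}\bar G_\tau$. Constants may now depend on $s$ and on the limit. The sum $\sum_x\tilde G_\tau(x)$ decays exponentially in $|\tau|$. We may therefore choose $\ell$ such that

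$$\int_{-\infty}^{\infty}d\sigma\sum_{(z,z')}\tilde G_\sigma(z)\le\tfrac12 .$$

For $|x|>\ell$, Eq. (11) with $T_\pm\to\pm\infty$ gives

$$\tilde G_\tau(x)\le\tfrac12\sup\{\tilde G_\sigma(x'):\sigma\in\mathbb R,\ |x'|\ge|x|-\ell-1\}.$$

Iterating, and combining with the decay in time, we find

$$\tilde G_\tau(x)\le Ce^{-c(|x|+|\tau|)}. \tag{20}$$

*Step 6: integer filling and the gap.* Take any ground state at $\mu+s$ of the homogeneous lattice of side $L$. Let it have $N'$ particles and propagator $G'\le C$.

Compare $G'$ with $\tilde G$ by Lemma 2, in both directions, with $\ell=\lfloor L/2\rfloor-2$ and $T_\pm=\pm L$. Every boundary term contains a factor that is exponentially small by Eq. (20). Hence $\gamma'(x,0)-\bar\gamma(x)$ is exponentially small in $L$ for each fixed $x$. At $x=0$ this gives

$$N'-\rho L^d\longrightarrow0 .$$

The $d$-th finite difference in $L$ shows that $d!\,\rho$ is an integer. Taking $L\equiv1$ modulo $d!$ then shows that $\rho$ is an integer.

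So $N'=\rho V$ for all large $L$, that is, $\Psi_{\rho V}$ is a ground state at $\mu+s$. This holds for every admissible $s$, so $(\mu-\kappa_-,\mu+\kappa_+)\subset I_\rho$. ∎

## IV. Results

### A. Homogeneous case

Let $\epsilon_x=0$ and write $\gamma(x)=\gamma(x,0)$.

**Theorem 1.** Fix $d\ge1$ and $U>0$. Let $N/V\to\rho>0$ as $L\to\infty$, with $N=\rho V$ if $\rho$ is an integer. The following are equivalent.

- (a) $n(0)$ stays bounded along some subsequence.
- (b) Some subsequential pointwise limit of $\gamma$ is summable.
- (c) $\rho$ is an integer and $\liminf\Delta_N>0$.
- (d) $\gamma$ converges pointwise to an exponentially decaying function.

When they hold, $n(0)$ is bounded along the whole sequence. When they fail, $n(0)\to\infty$ and $\Delta_N\to0$.

*Proof.* Put $\mu_N=E_{N+1}-E_N$. By convexity, $\Psi_N$ is a ground state at $\mu_N$, and $\mu_N\ge E_1=-2d$. For $\mathcal B=V^{-1/2}\sum_xb_x$, the usual sum rule (compare Ref. [11]) reads

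$$\frac{2UN}V-2d=\langle[\mathcal B,[H,\mathcal B^\dagger]]\rangle\ge\mu_N\,(n(0)+1)-\mu_{N-1}\,n(0).$$

Hence $\mu_N$ is bounded and

$$n(0)\,\Delta_N\le2UN/V. \tag{21}$$

So (c) implies that $n(0)$ is bounded, and (a) implies (b) by Eq. (17). The Proposition, with $X_j=\Lambda$, shows that (b) implies (c) and (d). Clearly (d) implies (b). If $\Delta_N$ does not tend to zero, Eq. (21) gives (a). ∎

In particular, the peak diverges at every non-integer filling, however strong the repulsion. At integer filling it diverges wherever the gap closes.

The argument is also effective on a single finite lattice. There the height and the width of the peak together bound the gap from below.

**Theorem 2.** There is a constant $C$, depending only on $U$, $d$ and an upper bound for $N/V$, with the following property. If $N\ge1$, $R\ge2$, $L\ge CR^4$ and

$$\sum_{|x|>R}\gamma(x)\le\frac1{11\,[1+12\,n(0)]},$$

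then $\Delta_N\ge\exp(-CR^4\ln R)$.

*Proof.* Take $\mu=\mu_N$ and define $p,q,F$ on the finite lattice. The vacancy edges of one layer disconnect the graph. So Eq. (12), with $S$ one side of that cut, makes $p$ and $q$ submultiplicative. Their decay rates are $0$ and $\Delta_N$, whence $p\ge1$ and $q\ge e^{-\tau\Delta_N}$.

The hypothesis gives $n(0)\le CR^d$. Lemma 3, with $a$ of order $R^4$ and $\tau=\exp(CR^4\ln R)$, then gives $(2R+1)^dP_\tau(0,0)\le\frac12$. Thus at least half of the mass $pq$ of $F$ lies in $|x|>R$. Eq. (19), with $\nu=n(0)$, yields $e^{-\tau\Delta_N}\le pq\le4/11<e^{-1}$. ∎

### B. Confined case

Let $\epsilon_x=W(x/L)$, with $W$ continuous on the unit torus. The harmonic trap of Ref. [5], widened at fixed $v_cL^2$, is an example. Let $\Psi$ be a ground state at a fixed $\mu$. A *window at $r$* is a sequence of cubes $X$ whose centers, divided by $L$, tend to $r$, and whose sides diverge but are $o(L)$.

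**Theorem 3.** Fix $d\ge1$ and $U>0$, let $X$ be a window at $r$, and let $L\to\infty$.

- (a) If $\mu-W(r)$ lies in the closure of no $I_n$, then $n_X(0)\to\infty$.
- (b) If $\mu-W(r)\in I_n$, then $n_X(0)$ tends to the finite sum $\sum_x\bar\gamma(x)$ of the homogeneous insulator at filling $n$.
- (c) If the cloud has an edge, $\min W<\mu+2d\le\max W$, then the central peak per particle diverges: $N^{-1}\sum_{x,y}\gamma(x,y)\to\infty$.

*Proof.* (a) A bounded subsequence would give a local limit with $\nu<\infty$, contradicting the Proposition.

(b) For large $L$, the homogeneous states $\Psi_{nV}$ are ground states at $\mu-W(r)$, with particle and hole energies bounded away from zero. By Eq. (21), a local limit $\bar G$ of them has $\nu<\infty$, and $\kappa_\pm>0$. So Eq. (20) holds with $s=0$.

Compare these states with the trap by Lemma 2, letting first $L$ and then the box grow. This shows that $G_\tau(y+x,y)\to\bar G_\tau(x)$, uniformly for $y$ within $o(L)$ of $Lr$.

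Now fix a box whose boundary terms in Eq. (11) have total weight below $\frac12$ for $\bar G$. For large $L$ the same holds around each such $y$. Iterating Eq. (11) with $G'=G$ gives $\gamma(x,y)\le Ce^{-c|x-y|}$ on $X$. Dominated convergence proves the claim.

(c) For the homogeneous model, $H+2d\hat N$ is the sum over bonds of

$$(b_x-b_y)^\dagger(b_x-b_y)+\frac U{4d}\big[n_x(n_x-1)+n_y(n_y-1)\big].$$

This operator is nonnegative. It is strictly positive when the bond holds two or more particles, and grows quadratically with their number. It is therefore at least $c\,(n_x+n_y-1)$ for some $c>0$.

It follows that $E_V/V\ge-2d+cd$. By convexity, $\mu_-(n)\ge-2d+cd$ for all $n\ge1$. So the interval $(-2d,-2d+cd)$ meets the closure of no $I_n$.

By continuity, $\mu-W$ lies in this interval on some closed ball. The corresponding sites contain disjoint cubes of side $\lfloor\sqrt L\rfloor$ that cover a fixed fraction of $\Lambda$. Suppose $n(0)$ were bounded along a subsequence. Since $\gamma\ge0$, one of these cubes would have bounded $n_X(0)$. After passing to convergent centers, this contradicts (a). Hence $n(0)\to\infty$, and $N\le CV$ finishes the proof. ∎

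Part (c) shows that the low, broad distribution found in Ref. [5] for a strongly repulsive cloud on $16^3$ sites is a finite-size effect. The peak grows without bound when that trap is widened at the same $U$ and $\mu$. Parts (a) and (b) justify probing the coherence of a small region, as suggested in Ref. [8].

## V. Conclusion

The momentum distribution does contain an exact marker of the Mott phase. In the homogeneous Bose-Hubbard model, $1/n(0)$ stays positive in the thermodynamic limit precisely when the charge gap does. In a wide trap the same marker works window by window, while the peak of the whole cloud diverges whether or not a Mott plateau is present.

These results replace the numerical criterion of Ref. [5] by a proof valid at all couplings. They do not make its renormalization algorithm faster. They are restricted to zero temperature, give no rate for the divergence of the peak, and do not prove Bose-Einstein condensation. The bound of Theorem 2 is far weaker than the expected power law, and Theorem 3 leaves windows exactly at a lobe boundary undecided.

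## References

1. M. Greiner, O. Mandel, T. Esslinger, T. W. Hänsch and I. Bloch, Nature **415**, 39 (2002).
2. M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).
3. D. Jaksch, C. Bruder, J. I. Cirac, C. W. Gardiner and P. Zoller, Phys. Rev. Lett. **81**, 3108 (1998).
4. V. A. Kashurnikov, N. V. Prokof'ev and B. V. Svistunov, arXiv:cond-mat/0202510.
5. L. Pollet, S. Rombouts, K. Heyde and J. Dukelsky, *Bosons Confined in Optical Lattices: the Numerical Renormalization Group revisited*, arXiv preprint (October 2003).
6. S. Wessel, F. Alet, M. Troyer and G. G. Batrouni, arXiv:cond-mat/0404552.
7. C. Kollath, U. Schollwöck, J. von Delft and W. Zwerger, arXiv:cond-mat/0310388.
8. G. Hercé *et al.*, arXiv:2103.03007.
9. R. Fernández, J. Fröhlich and D. Ueltschi, arXiv:math-ph/0509060.
10. S. Farhat, M. Lemm, D. Périce and S. Petrat, arXiv:2612.31448.
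11. H. Tasaki and H. Watanabe, arXiv:2105.10692.
12. M. B. Hastings and T. Koma, arXiv:math-ph/0507008.
13. M. Cramer and J. Eisert, arXiv:quant-ph/0509167.
14. B. Nachtergaele and R. Sims, arXiv:0712.3318.
15. L. Heeney, M. Lis, K. Ryan and D. Ueltschi, arXiv:2612.37706.
16. M. Aizenman, M. Laínz Valcázar and S. Warzel, arXiv:1609.02824.
17. B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980).
18. M. Aizenman and H. Duminil-Copin, Ann. Math. **194**, 163 (2021).
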